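\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\dt}{\mathrm{DT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Directed trees and directed cycles]
{Complexes of Directed Trees on Graphs with Directed Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Engstr\"om proved that the complex of directed trees of an acyclic directed graph is shellable. We prove that it is enough to exclude directed cycles of length at least five, and that the complex is then vertex decomposable. The number five is best possible.

Cycles of any length can be allowed if they intersect in a simple pattern: the complex is shellable whenever the intersection graph of the directed cycles is chordal.

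In contrast, deciding from the graph whether the complex is shellable is coNP-hard, even if all directed cycles have length at most six.
\end{abstract}

\maketitle

\section{Introduction}

The directed forests of a directed graph $G$ form a simplicial complex $\dt(G)$. It was introduced by Kozlov \cite{K} at the suggestion of Stanley. Kozlov showed that $\dt(G)$ is shellable if some vertex has an edge to every other vertex, and Joji\'c \cite{J1} did the same for doubly directed complete multipartite graphs.

A second line of results, which we continue, restricts the directed cycles of $G$. Engstr\"om \cite{E} proved that $\dt(G)$ is shellable if there are none. Marietti and Testa \cite{MT} studied graphs whose underlying graph is a forest, and Joji\'c \cite{J2} and Singh \cite{S} proved vertex decomposability for them. If all directed cycles have length two, then $\dt(G)$ is the independence complex of a graph. Deshpande and Sawant \cite{DS} used independence complexes of graphs and hypergraphs to obtain vertex decomposability for several classes. Our results are the last three rows of this table.

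\begin{center}
\begin{tabular}{l|l|l}
Directed cycles of $G$ & The complex $\dt(G)$ & \\
\hline
None & Shellable & \cite{E}\\
Length at most $4$ & Vertex decomposable & Theorem \ref{thm:short}\\
Chordal intersection graph & Shellable & Theorem \ref{thm:chordal}\\
Length at most $6$ & Shellability is coNP-hard & Theorem \ref{thm:hard}
\end{tabular}
\end{center}

Both positive results are sharp. Shellability can fail if cycles of any one further length are allowed in Theorem \ref{thm:short}. It can also fail if the intersection graph in Theorem \ref{thm:chordal} may have induced cycles of any one length $m\geq 4$. One would like to have a characterization of all graphs with a shellable complex. By Theorem \ref{thm:hard} there is none that can be certified in polynomial time, unless $\mathrm{NP}=\mathrm{coNP}$.

\section{Complexes of directed trees}

Unless stated otherwise, graphs are finite, directed and loopless, and parallel edges are allowed. Paths and cycles are directed and do not repeat vertices. Disjoint means vertex disjoint. An edge $z\to y$ has \emph{tail} $z$ and \emph{head} $y$, and $z$ belongs to the set $N^-(y)$ of \emph{in-neighbors} of $y$.

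\begin{definition}
A \emph{forest} in $G$ is a set of edges with distinct heads that contains no cycle. The forests are the faces of $\dt(G)$.
\end{definition}

A forest partitions $V(G)$ into trees, some of which may be single vertices. Each tree is directed away from its \emph{root}.

We use the nonpure theory of Bj\"orner and Wachs \cite{BW}. An order of the maximal faces of a complex $\Delta$ is a \emph{shelling} if, for each maximal face, the subsets not contained in an earlier maximal face have a unique minimal member. A vertex of $\Delta$ is \emph{shedding} if no maximal face of its link is maximal in its deletion. The complex is \emph{vertex decomposable} if it is a simplex, possibly $\{\emptyset\}$, or if it has a shedding vertex whose link and deletion are vertex decomposable. It is \emph{sequentially Cohen--Macaulay} over a field if, for each $i$, the subcomplex generated by the $i$-dimensional faces is Cohen--Macaulay. This last property is inherited by links. Vertex decomposable complexes are shellable. Shellable complexes are sequentially Cohen--Macaulay over every field, and they are homotopy equivalent to wedges of spheres.

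\begin{example}\label{ex:double}
Let $D_m$ have vertices $1,\ldots,m$ and edges $i\to i\pm1$ modulo $m$. For $m\geq4$, Chari and Joswig \cite{CJ} proved that the $(m-2)$-dimensional faces of $\dt(D_m)$ generate a complex homotopy equivalent to $S^2\vee S^{m-2}\vee S^{m-2}$. Hence for $m\geq5$ the complex $\dt(D_m)$ is not sequentially Cohen--Macaulay over any field. The cycles of $D_m$ have lengths $2$ and $m$.
\end{example}

For an edge $\alpha=(z\to y)$, construct $G/\alpha$ by deleting all edges with head $y$, merging $y$ into $z$, and deleting loops. The link of $\alpha$ in $\dt(G)$ is $\dt(G/\alpha)$ and its deletion is $\dt(G-\alpha)$; see for example \cite{DS}. A cycle of $G/\alpha$ is a cycle of $G$, possibly after $\alpha$ has been added.

\begin{lemma}\label{lem:witness}
If $\alpha=(z\to y)$ is not shedding in $\dt(G)$, then $G$ contains disjoint trees $S$ and $T$ such that
\begin{itemize}
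\item $S$ has root $y$ and contains the tail of every edge $\beta\neq\alpha$ with head $y$;
\item $T$ contains $z$ and all in-neighbors of the root of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
There is a maximal forest $F$ of $G-\alpha$ such that $F\cup\{\alpha\}$ is a forest. Thus $y$ is the root of a tree $S$ of $F$, and $z$ lies in another tree $T$. By maximality, an edge of $G-\alpha$ whose head is a root has its tail in the tree of that root.
\end{proof}

\section{Graphs without long cycles}

Call a cycle \emph{long} if its length is at least five. We will find a shedding edge in every graph that has no long cycle and is not a forest. The first step removes the vertices of in-degree less than two.

\begin{definition}\label{def:blocked}
Let $H$ be a nonempty graph without parallel edges in which all in-degrees are at least two. It is \emph{blocked} if for every edge $z\to y$ there is a set of vertices $U=U(z,y)$, containing $z$, such that
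\begin{itemize}
\item[(i)] for each $x\in N^-(y)\setminus\{z\}$, some path from $y$ to $x$ is disjoint from $U$;
\item[(ii)] each $w\in U$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] there is a path $u\to v\to w$ with $u,v\in U$;
\item[(b)] $N^-(w)\subseteq U$;
\item[(c)] there are edges $v\to w$ and $w\to v$ with $v\in U$, and one of these two edges lies on no $4$-cycle.
\end{itemize}
\end{itemize}
\end{definition}

In particular $U(z,y)$ contains an in-neighbor of each of its vertices, and it contains neither $y$ nor any in-neighbor of $y$ other than $z$.

\begin{example}
The graph $D_5$ is blocked, with $U(2,1)=\{2,3,4\}$ and the other sets given by symmetry.
\end{example}

\begin{lemma}\label{lem:reduce}
Suppose that $G$ has no long cycle, that $\dt(G)$ is not a simplex, and that no edge of $G$ is shedding. Then there is a blocked graph without long cycles.
\end{lemma}

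\begin{proof}
Call a vertex \emph{branching} if its in-degree is at least two. If a vertex of in-degree one belongs to a tree $T$ from Lemma \ref{lem:witness}, then so does its in-neighbor. If there were no branching vertex, then $G$ would have a cycle, and for an edge $z\to y$ of that cycle $T$ would contain $y$. So branching vertices exist.

Let $\beta$ be an edge with a branching head $y$. Lemma \ref{lem:witness}, applied to another edge with head $y$, shows that $\beta$ lies on a cycle. Follow this cycle backwards from the tail of $\beta$ to the first branching vertex $t(\beta)$, which may be the tail itself. The part of the cycle that starts at $t(\beta)$ and ends with $\beta$ is the \emph{chain} of $\beta$. It depends only on $\beta$, since its inner vertices have in-degree one. Let $H$ be the graph on the branching vertices with one edge $t(\beta)\to y$ for each such $\beta$.

Chains with different initial vertices have no inner vertex in common. Hence replacing edges by chains turns a cycle of $H$ into a cycle of $G$. It follows that $H$ has no long cycle, and that an edge of $H$ whose chain has more than one edge lies on no $4$-cycle.

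Let $\alpha$ be an edge with a branching head $y$, and take $S$ and $T$ from Lemma \ref{lem:witness}. If the tail of an edge $\beta$ lies in one of these trees, then so do $t(\beta)$ and the inner vertices of its chain. Thus $t(\alpha)\in T$, while $y\in S$ and $t(\beta)\in S$ for all other edges $\beta$ with head $y$. This shows that $H$ has no loops or parallel edges. Let $U=U(t(\alpha),y)$ be the set of branching vertices of $T$. The path in $S$ from $y$ to $t(\beta)$ is a concatenation of chains, which gives (i).

Suppose that $w\in U$ satisfies neither (a) nor (b) in $H$. Then $w$ is not the root of $T$. Let $\beta$ be the edge of $T$ with head $w$, and put $v=t(\beta)\in U$. Since (a) fails, $v$ has no in-neighbor in $U$ other than $w$. It has at least two in-neighbors in $H$, so it is not the root of $T$ either. The edge $\gamma$ of $T$ with head $v$ therefore has $t(\gamma)=w$. The chains of $\beta$ and $\gamma$ form a cycle, which must contain an edge that is not in $T$. Hence one of the two chains has more than one edge, and (c) holds.
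\end{proof}

\begin{proposition}\label{prop:blocked}
Every blocked graph has a long cycle.
\end{proposition}

\begin{proof}
Suppose that $H$ is blocked and has no long cycle. We write paths as words, and we use square brackets for the cycle that runs through the listed vertices and paths. If $u$ lies on a path $Q$, then $Q_u$ is the initial part of $Q$ ending at $u$.

Given an edge $z\to y$, we can extend it backwards within $U(z,y)$ and forwards along a path from (i). So $H$ has a path with four vertices. Let $H^+$ be $H$ together with a new vertex that receives an edge from every old vertex. For a path $abcde$ in $H^+$, let $B(abcde)$ be the set of vertices reachable from $e$ in $H^+-\{a,b,c,d\}$, including $e$. Fix a set $B$ of this form with as many elements as possible. Call $abcd$ a \emph{stem} if $B(abcde)=B$ for some $e$. Stems are paths of $H$ disjoint from $B$. For a stem $abcd$, with such a vertex $e$, the following rules hold.

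\begin{itemize}
\item[(S1)] $N^-(a)\subseteq\{b,c,d\}$.
\item[(S2)] Every path $pqrd$ disjoint from $B$ is a stem. In particular $vbcd$ is a stem if $v\in N^-(b)\setminus\{c,d,e\}$.
\item[(S3)] A path $pqrs$ with $q,r,s\notin B$ is a stem if some path with at least one edge leads from $s$ to $d$ or to $e$ and avoids $p,q,r$.
\end{itemize}

To prove (S1), let $x$ be another in-neighbor of $a$. If $x\in B$, there is a long cycle. Otherwise $B(xabcd)\supseteq B\cup\{d\}$, against the choice of $B$. In (S2) we have $B(pqrde)\supseteq B$, so equality holds. The vertex $v$ is outside $B$, as otherwise there is a long cycle through $b,c,d,e,v$. In (S3), let $s'$ be the second vertex of the given path from $s$, and let $X$ be the set reachable from $s'$ in $H^+-\{q,r,s\}$. Then $X\supseteq B$, and $p\notin X$ since there is no long cycle. Hence $B(pqrss')=X=B$.

\medskip
\emph{Step 1. If $abcd$ is a stem with $b\to a$ and $c\to a$, then $a\to c$, $d\to b$ and $d\not\to a$.}

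Let $U=U(b,a)$, and let $Q$ be a path from $a$ to $c$ disjoint from $U$. Since $a\notin U$, condition (b) fails at $b$. Let $v\in U$ be the in-neighbor of $b$ given by (a) or (c). Suppose that $v\neq d$.

If $d\to v$, then there is a long cycle, namely $[d\,v\,b\,Q]$ if $d\notin Q$, and $[v\,b\,c\,Q_d]$ if $d\in Q$. So $d\not\to v$, and in particular $v\neq e$. By (S2) and (S1) we have $N^-(v)=\{b,c\}$. As $c\notin U$, the vertex $v$ does not come from (a). The edge $v\to b$ lies on $[v\,b\,Q]$. By (i) there is a path from $v$ to $c$ avoiding $b$, and hence a path $R$ from $v$ to $a$ avoiding $b$. By (S1) it has at least two edges. The edge $b\to v$ lies on $[b\,R]$. Both cycles have at least four vertices, so $v$ does not come from (c) either.

Therefore $v=d$. This gives $d\to b$, and $d\not\to a$ since $d\in U$. The cycle $[d\,b\,Q]$ is not long, so $Q$ is the edge $a\to c$.

\medskip
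\emph{Step 2. No stem $abcd$ has $b\to a$.}

Suppose that $b\to a$. By (S1), also $c\to a$ or $d\to a$. In the first case, Step 1 and (S2) show that $bacd$ is a stem with $a\to b$ and $d\to b$. After renaming, we may thus assume that $b\to a$ and $d\to a$. Step 1 then gives
\[ N^-(a)=\{b,d\}. \]
Let $U=U(b,a)$, and let $Q$ be a path from $a$ to $d$ disjoint from $U$. As before, let $v\in U$ be the in-neighbor of $b$ given by (a) or (c). Note that $v\notin\{a,d\}$.

\smallskip
\emph{Case $v\notin\{c,e\}$.} Here $vbcd$ is a stem. If $b\to v$ and $c\to v$, then Step 1 gives $v\to c$, and $[a\,b\,v\,c\,d]$ is long. So $d\to v$ by (S1). The cycle $[v\,b\,Q]$ is not long, so $a\to d$. Then $vbad$ is a stem too, and (S1) for the two stems gives $N^-(v)=\{b,d\}$. Hence $v$ does not come from (a). The edge $v\to b$ lies on $[v\,b\,a\,d]$. By (i) there is a path $R$ from $v$ to $d$ avoiding $b$. It avoids $a$, since $N^-(a)=\{b,d\}$. So $b\to v$ lies on $[a\,b\,R]$, and $v$ does not come from (c). This is a contradiction.

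\smallskip
\emph{Case $v=c$.} Now $c\to b$, and $Q$ avoids $b$ and $c$. Suppose that some $u\in N^-(c)\setminus\{b\}$ is not on $Q$. By (S3), $ucba$ is a stem. An edge $b\to u$ would give the long cycle $[a\,b\,u\,c\,d]$, so $N^-(u)=\{a,c\}$. By (i) there is a path from $u$ to $a$ avoiding $c$. Let $R$ be its initial part up to its first vertex in $\{b,d\}$. If $R$ ends at $b$, then $[a\,R\,c\,d]$ is long. If it ends at $d$, then $[a\,b\,c\,R]$ is long.

So all of $N^-(c)\setminus\{b\}$ lies on $Q$, and $v$ must come from (c). Since $b\to c$ lies on $[a\,b\,c\,d]$, the edge $c\to b$ lies on no $4$-cycle. An in-neighbor $u\notin\{a,b\}$ of $c$ would put this edge on $[c\,b\,Q_u]$, which has at least four vertices. Hence $N^-(c)=\{a,b\}$. Then $bacd$ is a stem with $a\to b$ and $c\to b$, so $N^-(b)=\{a,c\}$ by (S1) and Step 1. But now $U(b,c)$ contains $b$ and none of its in-neighbors, a contradiction.

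\smallskip
\emph{Case $v=e$.} The cycle $[e\,b\,Q]$ is not long, so $a\to d$. Let $U'=U(a,b)$, and let $Q'$ be a path from $b$ to $e$ disjoint from $U'$. Since $U'$ contains an in-neighbor of $a$, it contains $d$. We claim that every $w\in N^-(d)\cap U'$ has the following property:
\begin{equation}\tag{$*$}
N^-(w)=\{b,d\},\text{ and both }w\to d\text{ and }d\to w\text{ lie on $4$-cycles.}
\end{equation}
For $w=a$ use $[e\,b\,a\,d]$ and $[a\,b\,c\,d]$. For $w\neq a$, rule (S3) with the path $Q'$ shows that $wdab$ is a stem. An edge $a\to w$ would give the long cycle $[e\,b\,a\,w\,d]$, so $N^-(w)=\{b,d\}$. The edge $w\to d$ lies on $[w\,d\,a\,b]$. By (i) there is a path $R$ from $w$ to $b$ avoiding $d$, and therefore avoiding $a$. The edge $d\to w$ lies on $[a\,d\,R]$. This proves the claim.

Since $b\notin U'$, the claim excludes (a) and (c) at the vertex $d$ of $U'$. So (b) holds there, and \emph{every} in-neighbor of $d$ satisfies $(*)$. The set $U(d,a)$ contains $d$ but neither $a$ nor $b$. In this set (b) fails at $d$ because $a\to d$, while (a) and (c) fail at $d$ by $(*)$. This contradiction completes Step 2.

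\medskip
\emph{Step 3.} By (S1) and Step 2, the in-neighbors of the first vertex of any stem are exactly its third and fourth vertices. We deduce three facts about every stem $abcd$.

\smallskip
(1) \emph{If there is a path $R$ from $b$ to $d$ avoiding $a$ and $c$, then $N^-(c)\subseteq\{a,b,d\}$.} Let $w$ be another in-neighbor of $c$. If $w\in R$, then $[a\,R_w\,c\,d]$ is long. Otherwise $wcab$ is a stem by (S3), so $b\to w$ and $[a\,b\,w\,c\,d]$ is long.

\smallskip
(2) \emph{There is no edge $c\to b$.} Otherwise some path from $b$ to $a$ is disjoint from $U(c,b)$, and its last edge is $d\to a$. By (1), $c$ has no in-neighbor in $U(c,b)$.

\smallskip
(3) \emph{There is no edge $a\to d$.} Otherwise $bcad$ is a stem, and $N^-(b)=\{a,d\}$. The set $U(a,b)$ contains $a$ but not $d$, so it contains $c$. By (i), the hypothesis of (1) holds. The set $U(c,a)$ contains $c$ but neither $a$ nor $d$, so by (1) it contains $b$. But it contains no in-neighbor of $b$.

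\smallskip
Now fix a stem $abcd$. Let $Q$ be a path from $a$ to $d$ disjoint from $U(c,a)$, and let $w\in U(c,a)$ be an in-neighbor of $c$. By (3), the second vertex $q$ of $Q$ is not $d$. Let $X$ be the set reachable from $q$ in $H^+-\{a,c\}$. It contains $Q-a$, and hence $B$.

If $w\in X$, take a path $R$ from $q$ to $w$ avoiding $a$ and $c$. Since $[a\,R\,c]$ is not long, $R$ is a single edge, and then $[a\,q\,w\,c\,d]$ is long. So $w\notin X$. An in-neighbor $u\notin\{a,c\}$ of $w$ is then also outside $X$, so that $uwca$ is a stem by (S3). This gives $a\to u$ and the long cycle $[a\,u\,w\,c\,d]$. Hence $N^-(w)=\{a,c\}$. But then $awcd$ is a stem with $c\to w$, which contradicts (2).
\end{proof}

\begin{theorem}\label{thm:short}
If $G$ has no directed cycle of length at least five, then $\dt(G)$ is vertex decomposable. In particular it is shellable, and it is contractible or homotopy equivalent to a wedge of spheres.
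\end{theorem}

\begin{proof}
Use induction on the number of edges. If $\dt(G)$ is not a simplex, then Lemma \ref{lem:reduce} and Proposition \ref{prop:blocked} give a shedding edge $\alpha$. The graphs $G-\alpha$ and $G/\alpha$ have fewer edges and no long cycles.
\end{proof}

By Example \ref{ex:double}, no further cycle length can be allowed. The same example determines how far the results of \cite{J2,S} on underlying forests extend.

\begin{corollary}
For a simple undirected graph $\Gamma$ the following are equivalent:
\begin{itemize}
\item $\Gamma$ has no cycle of length at least five.
\item $\dt(G)$ is vertex decomposable whenever the underlying simple graph of $G$ is a subgraph of $\Gamma$.
\item $\dt(G)$ is shellable for all such $G$.
\item $\dt(G)$ is sequentially Cohen--Macaulay for all such $G$.
\end{itemize}
\end{corollary}

\begin{proof}
The first statement implies the second by Theorem \ref{thm:short}, and the next two implications hold for all complexes. If $\Gamma$ has a cycle of length $m\geq5$, then the last statement fails for $G=D_m$.
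\end{proof}

\section{Chordal intersection graphs}

The \emph{intersection graph} of a family of cycles is the undirected graph on that family in which two cycles are adjacent if they share a vertex. An undirected graph is \emph{chordal} if it has no induced cycle of length at least four. Every nonempty chordal graph has a vertex whose neighbors are pairwise adjacent \cite{D}.

In this section we shell a larger complex, in which cycles are allowed, while keeping track of their number. A similar enlargement was used by Scoville and Zaremsky \cite{SZ} to bound the connectivity of Morse complexes.

\begin{definition}
A \emph{choice} in $G$ is a set $f$ of edges that contains exactly one edge directed to each vertex of positive in-degree. Its cycles are pairwise disjoint, and $c(f)$ is their number. A linear order on a family of choices is a \emph{shelling} if for all $g<f$ there is $h<f$ with
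\[ |f\setminus h|=1 \quad\text{and}\quad f\cap g\subseteq h. \]
It is \emph{monotone} if $h$ can always be taken with $c(h)\leq c(f)$.
\end{definition}

The displayed condition is the usual equivalent form of the definition of a shelling, applied to the complex generated by the family.

\begin{lemma}\label{lem:monotone}
If the family of all choices in $G$ has a monotone shelling, then $\dt(G)$ is shellable.
\end{lemma}

\begin{proof}
Let $n$ be the common size of the choices. If $f$ is the first choice containing a set $\sigma$, then
\begin{equation}\label{eq:min}
c(f)\leq c(g)\quad\text{for every choice }g\supseteq\sigma.
\end{equation}
Indeed, if $g\neq f$, then there is $h<g$ with $\sigma\subseteq f\cap g\subseteq h$ and $c(h)\leq c(g)$, so induction along the order applies.

The sets whose first choice is $f$ form an interval $\{\sigma\mid R(f)\subseteq\sigma\subseteq f\}$. If $R(f)$ contains a cycle, this interval has no forest, and we skip $f$. Otherwise its forests are the sets $R(f)\cup\tau$ with $\tau\in M(f)$. Here $M(f)$ is the complex on $f\setminus R(f)$ whose minimal nonfaces are the disjoint sets $C\setminus R(f)$, for the cycles $C$ of $f$. It is the join of a simplex and boundaries of simplices, so it is shellable.

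If $\tau$ is maximal in $M(f)$, then $R(f)\cup\tau$ has $n-c(f)$ edges. Let $F$ be a forest containing it, and extend $F$ to a choice $g$. Since $F$ misses an edge of each cycle of $g$, inequality \eqref{eq:min} gives $|F|\leq n-c(g)\leq n-c(f)$. So $R(f)\cup\tau$ is a maximal forest.

List these maximal forests first by $f$, and then by a shelling of $M(f)$. Every forest is contained in a member of the list that belongs to its first choice. Thus the new subsets of $R(f)\cup\tau$ are exactly those that contain both $R(f)$ and the minimal new subset of $\tau$ in $M(f)$. Hence the list is a shelling.
\end{proof}

Let $\cB$ be a family of pairwise disjoint subsets of $V(G)$, called \emph{parts}. A cycle is \emph{inner} if all its vertices lie in one part, and \emph{outer} otherwise. Let $\cF(G,\cB)$ be the family of choices without inner cycles. The proof of the next lemma adapts the argument with nice edges from \cite{E}.

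\begin{lemma}\label{lem:first}
The family $\cF(G,\cB)$ has a shelling in which the acyclic choices come first.
\end{lemma}

\begin{proof}
Use induction on the number of edges. We may assume that the family has at least two members, so some vertex has in-degree at least two. If $G$ has an acyclic choice, call all cycles \emph{relevant}. Otherwise call only the inner cycles relevant. In both cases some choice $f$ has no relevant cycle.

We claim that some edge $\beta$, whose head has in-degree at least two, lies on no relevant cycle. Suppose not. Then for every vertex on a relevant cycle, the edge of $f$ directed to that vertex lies on a relevant cycle. Walk backwards along $f$ from a vertex of in-degree at least two. The walk never stops, and it uses only edges of relevant cycles. It closes a cycle of $f$, which is relevant because the parts are disjoint. This contradiction proves the claim.

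Let $\alpha\neq\beta$ be an edge with the same head as $\beta$. Put $G'=G-\alpha$, and obtain $G''$ from $G$ by deleting all edges with this head except $\alpha$. Then $\cF(G,\cB)$ is the disjoint union of $\cF'=\cF(G',\cB)$ and $\cF''=\cF(G'',\cB)$, and both are ordered by induction. For $f\in\cF''$ the choice $f^*=(f\setminus\{\alpha\})\cup\{\beta\}$ belongs to $\cF'$, and it is acyclic if $f$ is.

List the acyclic members of $\cF'$, the acyclic members of $\cF''$, the rest of $\cF'$, and the rest of $\cF''$, in this order. Let $g<f$. If both belong to the same family, induction provides $h$. If $g\in\cF'$ and $f\in\cF''$, take $h=f^*$. If $g\in\cF''$ and $f\in\cF'$, then $g$ is acyclic and $f$ is not. So $g^*<f$, and the choice $h$ for this pair works, since $f\cap g\subseteq g^*$.
\end{proof}

\begin{lemma}\label{lem:merge}
Suppose that the intersection graph of the outer cycles is chordal, and that any two outer cycles meeting the same part intersect. Then $\cF(G,\cB)$ has a monotone shelling.
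\end{lemma}

\begin{proof}
Use induction on the number of outer cycles. If there are none, then $c$ vanishes on the family, and Lemma \ref{lem:first} suffices.

Otherwise take an outer cycle $A$ such that the outer cycles meeting $A$ pairwise intersect. Let $D$ be the union of $V(A)$ and the parts meeting $A$. Obtain $\cB'$ from $\cB$ by replacing these parts with $D$. By the second hypothesis, every outer cycle that meets $D$ also meets $A$. Hence the outer cycles meeting $D$ pairwise intersect.

Split $G$ into two graphs on $V(G)$: the graph $G_1$ of the edges with head in $D$, and the graph $G_2$ of the other edges. The cycles of $G_1$ are the cycles of $G$ inside $D$, and those of $G_2$ are the cycles of $G$ disjoint from $D$. Both $(G,\cB')$ and $(G_2,\cB)$ satisfy the hypotheses and have fewer outer cycles. Fix monotone shellings of $\cF(G,\cB')$ and $\cF(G_2,\cB)$, and order $\cF(G_1,\cB)$ by Lemma \ref{lem:first}.

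Each part of $\cB$ is inside $D$ or disjoint from it. So the members of $\cF(G,\cB)$ are exactly the unions $f=f_1\cup f_2$ with $f_i\in\cF(G_i,\cB)$. Those with $f_1$ acyclic form $\cF(G,\cB')$. At most one cycle of $f$ meets $D$, and therefore
\begin{equation}\label{eq:count}
c(f)\leq c(f_2)+1,\quad\text{with equality if $f_1$ has a cycle.}
\end{equation}

List $\cF(G,\cB')$ first, and then the remaining choices in the lexicographic order of the pairs $(f_1,f_2)$. Let $g<f$. We may assume that $f_1$ has a cycle. If $g_1\neq f_1$, then $g_1<f_1$, and the shelling condition for this pair gives a choice $h_1$. Put $h=h_1\cup f_2$. If $g_1=f_1$, then $g_2<f_2$, and the monotone shelling gives a choice $h_2$. Put $h=f_1\cup h_2$. In both cases $h<f$, $|f\setminus h|=1$ and $f\cap g\subseteq h$. By \eqref{eq:count}, also $c(h)\leq c(f)$.
\end{proof}

\begin{theorem}\label{thm:chordal}
If the intersection graph of the directed cycles of $G$ is chordal, then $\dt(G)$ is shellable.
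\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:merge} with $\cB=\emptyset$, and then Lemma \ref{lem:monotone}.
\end{proof}

Complete graphs are chordal, which gives the following special case.

\begin{corollary}
If $G$ does not contain two disjoint directed cycles, then $\dt(G)$ is shellable.
\end{corollary}

For $m\geq5$, the intersection graph of the cycles of $D_m$ is an $m$-cycle together with two vertices adjacent to all others. So induced cycles of length $m$ cannot be allowed in Theorem \ref{thm:chordal}. Length four cannot be allowed either.

\begin{example}
Let $G$ have vertices $a,a',b,b',x_1,x_2,x_3$, the edges
\[ a\to x_1,\quad a\to x_2,\quad a\to x_3,\quad x_1\to a,\quad x_2\to a',\quad x_3\to a',\quad a'\to a, \]
and the same edges with $b,b'$ in place of $a,a'$. There are three cycles $A_i$ avoiding $b$ and three cycles $B_i$ avoiding $a$, indexed by the vertex $x_i$ that they contain. Every other cycle contains both $a$ and $b$. The disjoint pairs of cycles are the pairs $\{A_i,B_j\}$ with $i\neq j$, and they form a hexagon. So the intersection graph has no induced cycle of length at least five.

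All in-degrees are two. Each tree of a maximal forest therefore spans two cycles through its root, and two trees would give a $4$-cycle in the hexagon. Hence $\dt(G)$ is pure of dimension $5$. The choices generate the boundary of a cross-polytope, a $6$-sphere. The complement of $\dt(G)$ in this sphere is the union of the open stars of the cycles. An intersection of such stars is an open star if the cycles are pairwise disjoint, and is empty otherwise. By the nerve theorem, the complement is homotopy equivalent to a hexagon together with isolated points. Alexander duality gives $\tilde H^4(\dt(G))\neq0$, so $\dt(G)$ is not shellable.
\end{example}

\section{Recognizing shellable complexes}

Deciding shellability of a complex given by its maximal faces is NP-complete \cite{GPPTW}. Here the input is the graph $G$, and the complex may be exponentially larger.

\begin{lemma}\label{lem:source}
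Let $r$ be a vertex of in-degree zero with an edge to $y$. If $\dt(G/\alpha)$ is vertex decomposable for every edge $\alpha$ with head $y$, then so is $\dt(G)$.
\end{lemma}

\begin{proof}
Fix an edge $\beta$ from $r$ to $y$. No tree with root $y$ contains $r$. By Lemma \ref{lem:witness}, the other edges $\alpha$ with head $y$ can therefore be shed one after another, and their links are the complexes $\dt(G/\alpha)$. What remains is the cone over $\dt(G/\beta)$, which is vertex decomposable.
\end{proof}

\begin{theorem}\label{thm:hard}
Given a graph $G$ without parallel edges in which all directed cycles have length at most six, it is coNP-hard to decide whether $\dt(G)$ is shellable. The same holds for vertex decomposability, and for the sequential Cohen--Macaulay property over any field.
\end{theorem}

\begin{proof}
Satisfiability is NP-complete for formulas in which each clause has only positive or only negative literals \cite[Problem LO2]{GJ}. Given such a formula, construct $G$ from $D_5$ by adding
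\begin{itemize}
\item a vertex $r$ of in-degree zero;
\item for each variable, a vertex with edges from $r$, $1$ and $3$;
\item for each clause, a vertex with edges from $r$ and from the variables of the clause, and with one edge to its \emph{target}. The target is $1$ for a positive clause and $3$ for a negative clause.
\end{itemize}
A cycle can leave $D_5$ only for excursions of three edges that begin and end in $\{1,3\}$. It makes at most two of them, and the paths between $1$ and $3$ in $D_5$ have at most three edges. So all cycles have length at most six.

Contract one edge directed to each variable, and then one edge directed to each clause. Every variable and every clause is merged into $r$, $1$ or $3$, which we call its \emph{value}. The value of a clause is $r$ or the value of one of its variables. The resulting graph $H$ consists of $D_5$, the vertex $r$, and one extra edge for each clause whose value differs from its target. This edge goes from the value to the target. Read the value $1$ as true and the other values as false. Then the contractions can be chosen to leave no extra edge if and only if the formula is satisfiable.

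If the formula is satisfiable, then $\dt(D_5)$ is a link in $\dt(G)$. By Example \ref{ex:double}, the complex $\dt(G)$ has none of the three properties.

If the formula is not satisfiable, we show that $\dt(G)$ is vertex decomposable. By repeated use of Lemma \ref{lem:source}, it is enough to show this for each $\dt(H)$. If $H$ has an edge from $r$, apply the lemma once more. The graphs that arise have only four vertices besides $r$, so Theorem \ref{thm:short} applies to them.

Otherwise all extra edges join $1$ and $3$, and by symmetry we may assume that $3\to1$ is one of them. Suppose that $5\to1$ is not shedding, and take $S$ and $T$ from Lemma \ref{lem:witness}. Then $S$ contains $1,2,3$, so the root of $T$ is $4$ or $5$. Each of these has an in-neighbor in $S$, a contradiction. After $5\to1$ has been deleted, $5\to4$ is shedding for the same reason: $S$ would contain $3$ and $4$, and each of $1,2,5$ has an in-neighbor among these. When both edges are deleted, $5$ lies on no cycle. The two links come from graphs with only four vertices besides $r$. So Theorem \ref{thm:short} applies to the two links and to the final deletion.
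\end{proof}

\section{Open questions}

Two problems are left unsettled.

\begin{question}
Theorems \ref{thm:short} and \ref{thm:hard} leave one bound on the cycle length undecided. Can shellability of $\dt(G)$ be tested in polynomial time when all cycles of $G$ have length at most five?
\end{question}

\begin{question}
The classes in Theorems \ref{thm:short} and \ref{thm:chordal} are closed under taking subgraphs, and neither contains the other, as $D_4$ and a single long cycle show. For which graphs $G$ is $\dt(H)$ shellable for every subgraph $H$? Theorem \ref{thm:hard} does not exclude a structural answer, since all graphs constructed from formulas in its proof contain $D_5$.
\end{question}

\end{document}
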